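\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\ku}{\mathrm{ku}}
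\newcommand{\bu}{\mathrm{bu}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\glone}{\mathrm{gl}_1}
\newcommand{\cov}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

\title{Tate-valued Chern Classes by Group Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carmeli and Luecke \cite{CL} that an
$\EE_\infty$ complex orientation of $R$ yields a map of spectra
$\bu\to\glone(R^{t\T})$ with characteristic series $t^{-1}(x+_Ft)$, and hence
that the total Chern class is an infinite loop map. The map is the group
completion of $V\mapsto e(V\otimes L)$. All that the proof needs from $R^{t\T}$
is a ring map from $R^{B\T}$ which inverts $t$. A second group completion
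recovers their $\EE_\infty$ sharp construction, and with it their lift of the
Jacobi orientation and their periodic orientations.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $V$ be a complex vector bundle of rank $n$. Let $L$ be the tautological line
bundle on $B\T=\CP^\infty$, with Euler class $t$. In integral cohomology, one
classically collects the Chern classes of $V$ into a single Euler class:
\begin{equation}\label{eq:classical}
e(V\otimes L)=\sum_{i=0}^n c_i(V)\,t^{n-i}.
\end{equation}
The Whitney sum formula then says that Euler classes multiply. Segal \cite{segal}
asked whether that formula can be made coherent, so that the total Chern class
becomes an infinite loop map. Boyer, Lawson, Lima-Filho, Mann and Michelsohn
\cite{BLLMM} found a suitable target using algebraic cycles. Carmeli and Luecke
found another, which exists for every $\EE_\infty$ complex orientation. Our main
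purpose is to give a simpler proof of their theorem.

\begin{introthm}[{\cite[\S4]{CL}}; see \ref{thm:main}, \ref{cor:tate}]\label{A}
Let $\MU\to R$ be an $\EE_\infty$-ring map with formal group law $F$ and parameter
$t\in R^2(B\T)$, so that $\pi_*R^{t\T}=R_*((t))$. There is a map of spectra
\[
c\colon\bu\to\glone(R^{t\T}),
\]
natural in the $\MU$-algebra $R$, with characteristic series $t^{-1}(x+_Ft)$. For
$R=\Z$ its underlying map of spaces is the total Chern class $\sum_i c_it^{-i}$.
\end{introthm}

The proof in \cite{CL} obtains this ``Euler--Tate class'' as a quotient of two
orientations. It sets up a theory of projective orientations of stable symmetric
monoidal $\infty$-categories. It then forms a Verdier quotient of the category of
perfect modules with circle action, identifies the endomorphisms of its unit with
$R^{t\T}$, and trivializes an equivariant $j$-homomorphism in its Picard spectrum
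in two ways. The sequel \cite[\S2]{CL2} shortens the argument and extends it to
other groups, while keeping the Verdier quotient, its Picard spectrum and the
division of orientations. Kaminski's motivic version \cite{kaminski} is also a
quotient of two projective orientations.

We use none of these constructions. The Euler class is coherently multiplicative
before anything is inverted, because it comes from the zero section. That is, it
is a map of $\EE_\infty$-monoids from $\Vect=\coprod_n\BU(n)$ to the space
$H(R)=\coprod_n\Omega^\infty\Sigma^{2n}R$ with its cup product. So we may form
\[
\Vect\xrightarrow{\ \otimes L\ }\Vect^{B\T}\xrightarrow{\ e\ }
H(R)^{B\T}\simeq H(R^{B\T})\longrightarrow H(R^{t\T}).
\]
This composite sends $\CC$ to the unit $t$, so it extends over the group completion
$\Z\times\BU$. Its restriction to $\BU$ is $c$, and the characteristic series can
be read off from the definition. No spectrum with a nontrivial circle action
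appears, and invertibility is checked for one element of one homotopy group.

Group completion also gives the second theorem of \cite{CL}. Here $R$ need not be
complex orientable, so we invert the zero section of $L$ in place of its Euler
class.

\begin{introthm}[{\cite[\S5]{CL}}; see \ref{con:sharp}, \ref{thm:afg}]\label{B}
For $n\geq0$, an $\EE_\infty$-ring map $\omega\colon\MU\cov{2n+2}\to R$ determines
an $\EE_\infty$-ring map
\[
\omega^\sharp\colon\MU\cov{2n}\to R^{t\T}.
\]
If $R$ is even periodic and $n\leq3$, its underlying homotopy ring map is given by
the sharp construction of Ando, French and Ganter \cite{afg}.
\end{introthm}

The remaining main results of \cite{CL} follow from these two as they do there.

\begin{introcor}[{\cite[\S5]{CL}}; see \ref{cor:jacobi}, \ref{cor:periodic}]
The Jacobi orientation $\MSU\to\tmf^{t\T}$ lifts to an $\EE_\infty$-ring map. Both
the Thom spectrum $\MUP$ and Snaith's ring $\Sph[\BU][\beta^{-1}]$ admit
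$\EE_\infty$-ring maps to $\MU^{t\T}$, and all three admit $\EE_\infty$-ring maps
to $\Z^{t\T}$.
\end{introcor}

Besides the statements, we owe to \cite{CL} the formula $e(V\otimes L)/t^n$ for
the class and the idea that the zero section is the source of its coherence. The
bundle $V-V\otimes L$ of Section~\ref{sec:sharp} comes from \cite{afg} and
\cite{CL}. Inverting Euler classes of representations goes back at least to tom
Dieck \cite{tomdieck}. The monoid $H(R)$ is a simple relative of the graded
multiplicative monoids of Sagave and Schlichtkrull \cite{SS}. Our contribution is
the change of order: we compose with the Thom class first, on actual vector
spaces, and pass to virtual ones last. The theorems do not require our maps to be
homotopic to those of \cite{CL} as $\EE_\infty$-maps, and we do not prove that
they are.

\subsection{Conventions}

\begin{itemize}
\item A \emph{monoid} is an $\EE_\infty$-monoid in spaces, and a \emph{ring} is an
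$\EE_\infty$-ring spectrum. Grouplike monoids are identified with connective
spectra. Homotopy rings are homotopy commutative. ``Monoidal'' means symmetric
monoidal.
\item For a space $Y$ we write $(-)^Y$ for the cotensor. Thus $R^{B\T}$ is the
ring of cochains on $B\T$, and $(R^{B\T})^*(X)=R^*(X\times B\T)$.
\item Base spaces of bundles are connected. We omit pullbacks along projections
from the notation.
\item The \emph{characteristic series} of $c\colon\bu\to\glone(A)$ is its value on
$L_1-1$, where $L_1$ is the tautological bundle on a second copy of $\CP^\infty$.
We expand it in $x=e(L_1)$.
\end{itemize}

\section{Recollection of graded rings and Thom spectra}

Everything in this section is standard.

\subsection{Vector spaces and spheres}

Let $\Vect=\coprod_{n\geq0}\BU(n)$ be the monoid of finite-dimensional complex
vector spaces under direct sum. Its group completion is
$K=\Omega^\infty\ku\simeq\Z\times\BU$, and the identity component $\BU$ corresponds
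to the spectrum $\bu$. Since $\CC$ generates $\pi_0\Vect$, the universal property
of group completion takes the following form.

\begin{fact}\label{fact:gp}
For a monoid $M$, restriction identifies the space of monoid maps $K\to M$ with
the space of monoid maps $\Vect\to M$ that send $\CC$ to an invertible element of
$\pi_0M$.
\end{fact}

Tensoring with a line preserves direct sums, naturally in the line. This gives a
monoid map
\[
\otimes L\colon\Vect\to\Vect^{B\T}.
\]
One-point compactification gives a monoidal functor $V\mapsto\Sph^V$ from $\Vect$
to spectra, which extends to $K$. For $V\in\Vect$, the inclusion $0\subset V$
induces the \emph{zero section}
\[
a_V\colon\Sph\to\Sph^V.
\]
It is a monoidal natural transformation on $\Vect$, since the maps $S^0\to S^V$
already form one at the level of pointed topological spaces.

\subsection{Graded rings}

For a monoid $G$, a \emph{$G$-graded ring} is a lax monoidal functor
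$P\colon G\to\Sp$, written $g\mapsto P_g$. An ordinary ring is regarded as a
constant functor.

\begin{fact}\label{fact:graded}
Let $f\colon G'\to G$ be a map of monoids.
\begin{enumerate}
\item For a $G$-graded ring $P$, the space $|P|$ of pairs
$(g\in G,\ p\in\Omega^\infty P_g)$ is a monoid over $G$, naturally in $P$, with
product $(g,p)(h,q)=(g+h,pq)$. Its fiber over $0$ is the multiplicative monoid of
the ring $P_0$. Lifts of $f$ to a monoid map $G'\to|P|$ are the same as monoidal
transformations $\Sph\to P\circ f$.
\item Restriction of graded rings along $f$ has a left adjoint, computed by taking
colimits over the fibers of $f$.
\end{enumerate}
\end{fact}

Item 1 is the Grothendieck construction of the lax monoidal functor
$\Omega^\infty P$ \cite[\S2.4.2]{HA}. Item 2 is operadic left Kan extension
\cite[\S3.1.3]{HA}.

Item 2 is the usual source of the multiplication on Thom spectra (cf.\ \cite{AB}).
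Put $\BU\cov{2n}=\Omega^\infty\tau_{\geq2n}\ku$ and
$\MU\cov{2n}=\colim_{V\in\BU\cov{2n}}\Sph^V$. Taking $G$ to be a point, we see that
a ring map $\MU\cov{2n}\to R$ is the same as a monoidal transformation
$\Sph^V\to R$ on $\BU\cov{2n}$, its \emph{Thom class}.

Taking $f$ to be the rank $K\to\Z$ gives the usual grading of $\MUP=\MU\cov0$,
together with a monoidal transformation
\[
U_V\colon\Sph^V\to\MUP_{\rk V},\qquad\text{where }\MUP_n=\colim_{\rk V=n}\Sph^V.
\]
Here $\MUP_0=\MU$. The element $u=U_\CC\in\pi_2\MUP_1$ has inverse $U_{-\CC}$, so
multiplication by $u^n$ is an equivalence of $\MU$-modules
$\Sigma^{2n}\MU\simeq\MUP_n$. Under this equivalence $U_V$ is the ordinary Thom
class of a bundle of rank $n$, and $U_V\circ a_V$ is by definition its Euler class
$e(V)$.

\section{The Euler--Tate class}

\subsection{The Euler class as a map of monoids}

\begin{defn}
For a commutative $\MU$-algebra $A$, let $H(A)$ be the monoid of homogeneous
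elements of the $\Z$-graded ring $A\otimes_\MU\MUP$:
\[
H(A):=|A\otimes_\MU\MUP|\simeq\coprod_{n\in\Z}\Omega^\infty\Sigma^{2n}A.
\]
\end{defn}

The displayed equivalence of spaces is natural in $A$. For connected $X$ it
identifies $[X,H(A)]$ with $\coprod_nA^{2n}(X)$ under the cup product, since
$(pu^m)(qu^n)=pq\,u^{m+n}$. The summand $n=0$ is the multiplicative monoid of $A$.
A map out of the connected space $B\T$ lands in a single summand, so the canonical
monoid map
\[
H(A^{B\T})\to H(A)^{B\T}
\]
is an equivalence.

\begin{lem}\label{lem:euler}
The Euler class is a monoid map $e\colon\Vect\to H(A)$, natural in $A$.
\end{lem}

\begin{proof}
Apply Fact~\ref{fact:graded}(1) to the composite of monoidal transformations
\[
\Sph\xrightarrow{\ a_V\ }\Sph^V\xrightarrow{\ U_V\ }\MUP_{\rk V}
\longrightarrow A\otimes_\MU\MUP_{\rk V}.\qedhere
\]
\end{proof}

\subsection{Group completion}

\begin{thm}\label{thm:main}
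Let $R$ be a commutative $\MU$-algebra, and let $\rho\colon R^{B\T}\to A$ be a ring
map that sends $t=e(L)$ to a unit of $\pi_*A$. There is a map of spectra
$c\colon\bu\to\glone(A)$, natural in these data, such that
\[
c(V-n)=\rho(t)^{-n}\,\rho\big(e(V\otimes L)\big)\ \in A^0(X)
\]
for every vector bundle $V\to X$ of rank $n$.
\end{thm}

\begin{proof}
Regard $A$ as an $\MU$-algebra through $\rho$, and consider the monoid map
\[
\gamma\colon\Vect\xrightarrow{\ \otimes L\ }\Vect^{B\T}\xrightarrow{\ e\ }
H(R)^{B\T}\simeq H(R^{B\T})\xrightarrow{\ H(\rho)\ }H(A).
\]
It sends a bundle $V\to X$ of rank $n$ to $\rho(e(V\otimes L))\in A^{2n}(X)$. In
particular $\gamma(\CC)=\rho(t)$, which is invertible in
$\pi_0H(A)=\coprod_n\pi_{-2n}A$. By Fact~\ref{fact:gp}, $\gamma$ extends uniquely
to a monoid map $K\to H(A)$.

The extension carries the identity component $\BU$ into the identity component of
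$H(A)$, which is that of $\GL_1(A)$. We obtain a map of grouplike monoids
$\BU\to\GL_1(A)$, that is, a map of spectra $c\colon\bu\to\glone(A)$. The formula
is the identity $\gamma(V-n)\,\gamma(\CC)^n=\gamma(V)$ in $[X,H(A)]$.
\end{proof}

Recall that the Tate construction comes with a ring map $R^{B\T}\to R^{t\T}$
\cite[Corollary I.4.3]{NS}. For complex oriented $R$, its effect on homotopy groups
is the inclusion $R_*[[t]]\subset R_*((t))$ (cf.\ \cite[\S16]{GM}). The next
corollary therefore proves Theorem~\ref{A}.

\begin{cor}\label{cor:tate}
For $A=R^{t\T}$, the map $c$ has characteristic series
$t^{-1}(x+_Ft)\in R_*((t))[[x]]$. If $R=\Z$, then $\Omega^\infty c$ is the total
Chern class $\sum_ic_it^{-i}$.
\end{cor}

\begin{proof}
By the definition of $F$ we have $e(L_1\otimes L)=x+_Ft$, so
$c(L_1-1)=t^{-1}(x+_Ft)$. For $R=\Z$, formula \eqref{eq:classical} shows that
$\Omega^\infty c$ and $\sum_ic_it^{-i}$ agree on every $\BU(n)$. The restrictions
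$A^*\BU(n+1)\to A^*\BU(n)$ are surjective, so $A^0\BU=\lim_nA^0\BU(n)$, and the two
classes agree on $\BU$.
\end{proof}

\section{Sharp orientations}\label{sec:sharp}

In this section we need the Tate construction as a functor
$(-)^{t\T}\colon\Sp^{B\T}\to\Sp$. We use that it is exact and lax monoidal, that it
receives a monoidal transformation from $(-)^{h\T}$, and that it vanishes on the
free orbit $\Sph[\T]$ \cite[Theorem I.4.1, Corollary I.4.3]{NS}. In particular,
for a spectrum $Y$ with trivial action and $Z\in\Sp^{B\T}$, there is a monoidal
transformation
\begin{equation}\label{eq:assembly}
Y\otimes Z^{t\T}\to Y^{t\T}\otimes Z^{t\T}\to(Y\otimes Z)^{t\T}.
\end{equation}
We write $V\mapsto VL$ for the extension $K\to K^{B\T}$ of $\otimes L$ given by
Fact~\ref{fact:gp}.

\subsection{Zero sections of virtual bundles}

The formula $Q_V:=(\Sph^{VL})^{t\T}$ defines a $K$-graded ring. For $V\in\Vect$,
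the zero section of $VL$ gives a monoidal transformation
$\alpha_V\colon\Sph\to\Sph^{t\T}\to Q_V$.

\begin{lem}\label{lem:virtual}
The transformation $\alpha$ extends uniquely to a monoidal transformation on $K$.
\end{lem}

\begin{proof}
By Fact~\ref{fact:graded}(1), $\alpha$ is a monoid map $\Vect\to|Q|$ over $K$, and
we must extend it to a section of $|Q|\to K$. By Fact~\ref{fact:gp}, applied to
$|Q|$ and to $K$, it suffices to invert $\alpha_\CC$ in $\pi_0|Q|$.

Multiplication by $\alpha_\CC$ is the map $Q_{-\CC}\to Q_0$ induced by
$a_L\otimes\Sph^{-L}\colon\Sph^{-L}\to\Sph$. The unit circle of $L$ is $\T$, so the
fiber of the latter map is $\Sph[\T]\otimes\Sph^{-L}\simeq\Sigma^{-2}\Sph[\T]$.
Hence $Q_{-\CC}\to Q_0$ is an equivalence, and the preimage of $1$ is an inverse
of $\alpha_\CC$.
\end{proof}

\begin{construction}\label{con:sharp}
The family $V-VL$ is canonically zero at the basepoint of $B\T$, so it is given by
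a map of spectra $\Sigma^\infty B\T\otimes\ku\to\ku$. Since $\Sigma^\infty B\T$ is
$2$-connective, the restriction of this map to
$\Sigma^\infty B\T\otimes\tau_{\geq2n}\ku$ lifts uniquely to $\tau_{\geq2n+2}\ku$.
Thus $V\mapsto V-VL$ is a monoid map $\BU\cov{2n}\to\BU\cov{2n+2}^{B\T}$.

Now let $\omega\colon\MU\cov{2n+2}\to R$ be a ring map with Thom class $\theta$.
Then $\theta_{V-VL}\colon\Sph^{V-VL}\to R$ is a map in $\Sp^{B\T}$, monoidal in
$V\in\BU\cov{2n}$. Define $\omega^\sharp\colon\MU\cov{2n}\to R^{t\T}$ to be the
ring map whose Thom class is the composite of monoidal transformations
\[
\theta^\sharp_V\colon\ \Sph^V\xrightarrow{\ 1\otimes\alpha_{-V}\ }
\Sph^V\otimes(\Sph^{-VL})^{t\T}\xrightarrow{\ \eqref{eq:assembly}\ }
(\Sph^{V-VL})^{t\T}\xrightarrow{\ (\theta_{V-VL})^{t\T}\ }R^{t\T}.
\]
\end{construction}

\subsection{Comparison with Ando--French--Ganter}

Let $E$ be an even periodic homotopy ring. Choose a homotopy complex orientation
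of $E$, with Thom classes $U_W$, Euler classes $e(W)$ and formal group law $F$. We
use the same symbol for a class in $E^*(X\times B\T)$ and for its image in
$(E^{t\T})^*(X)$.

\begin{prop}\label{prop:formula}
Let $\omega$ be as in Construction~\ref{con:sharp}, and let $\phi\colon R\to E$ be
a homotopy ring map. Let $V\colon X\to\BU\cov{2n}$ have underlying virtual bundle
$V'-V''$, with $V'$ and $V''$ vector bundles. Define $g\in E^0(X\times B\T)$ by
$\phi\,\theta_{V-VL}=g\cdot U_{V-VL}$. Then
\[
\phi^{t\T}\theta^\sharp_V=g\cdot\frac{e(V''L)}{e(V'L)}\cdot U_V .
\]
\end{prop}

\begin{proof}
For $W\colon X\to K$ of rank $r$, regard $U_{WL}$ as an $X$-indexed family of maps
$\Sph^{WL}\to\Sigma^{2r}E$ in $\Sp^{B\T}$, and put
\[
\epsilon(W):=(U_{WL})^{t\T}\circ\alpha_W\in(E^{t\T})^{2r}(X).
\]
Substitute $\phi\,\theta_{V-VL}=g\cdot U_V\cdot U_{-VL}$ into the definition of
$\theta^\sharp_V$. Since $(-)^{h\T}\to(-)^{t\T}$ is a monoidal transformation of
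lax monoidal functors, the result is
$\phi^{t\T}\theta^\sharp_V=g\cdot U_V\cdot\epsilon(-V)$.

Both $\alpha$ and $U$ are multiplicative, so $\epsilon$ takes sums to products and
$\epsilon(0)=1$. For a vector bundle $W$, the map $\alpha_W$ is the zero section,
so $\epsilon(W)=e(WL)$. Hence $e(V'L)$ is invertible and
$\epsilon(-V)=e(V''L)/e(V'L)$.
\end{proof}

We now recall the construction of \cite{afg} in coordinates. Let $\Lambda_0=L_1$,
and for $n\geq1$ let
\[
\Lambda_n=\prod_{i=1}^n(1-L_i)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}L_I
\quad\text{over }(\CP^\infty)^n,\qquad L_I=\bigotimes_{i\in I}L_i .
\]
For $n\geq1$ this class is pulled back from a unique reduced class on the
$(2n-1)$-connected space $(\CP^\infty)^{\wedge n}$. That class lifts uniquely to
$\BU\cov{2n}$, which gives the \emph{standard lift} of $\Lambda_n$. By a theorem of
Ando, Hopkins and Strickland \cite{ahs}, for $n\leq3$ a homotopy ring map from
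$\MU\cov{2n}$ to an even periodic homotopy ring is determined by the Thom class it
assigns to $\Lambda_n$. This applies to $E^{t\T}$, whose homotopy is $E_*((t))$.

Let $\psi\colon\MU\cov{2n+2}\to E$ be a homotopy ring map. It assigns a Thom class
$g\cdot U_{\Lambda_n}U_{-\Lambda_nL}$ to $\Lambda_n(1-L)$, which for $n\geq1$ is
$\Lambda_{n+1}$ with last variable $t$. The sharp construction \cite[\S\S4--5]{afg}
extends coefficients to $E_*((t))$ and replaces the Thom class of each line bundle
$L_IL$ by its Euler class $e(L_I)+_Ft$, which is now a unit. So for $1\leq n\leq3$,
the resulting orientation $\psi^{\mathrm{afg}}\colon\MU\cov{2n}\to E^{t\T}$ is the
one that assigns to $\Lambda_n$ the class
\begin{equation}\label{eq:afg}
g\cdot\prod_{I\subseteq\{1,\dots,n\}}\big(e(L_I)+_Ft\big)^{(-1)^{|I|+1}}
\cdot U_{\Lambda_n}.
\end{equation}
The case $n=0$ is included in \cite{CL}, though not in \cite[\S4]{afg}. There the
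same recipe assigns to $\Lambda_0$ the class $g\cdot(x+_Ft)^{-1}\cdot U_{L_1}$.

Taking $\phi$ to be the identity in the next theorem completes the proof of
Theorem~\ref{B}.

\begin{thm}\label{thm:afg}
Let $0\leq n\leq3$, let $\omega\colon\MU\cov{2n+2}\to R$ be a ring map, and let
$\phi\colon R\to E$ be a homotopy ring map with $E$ even periodic. Then
$\phi^{t\T}\circ\omega^\sharp$ is homotopic to $(\phi\circ\omega)^{\mathrm{afg}}$.
\end{thm}

\begin{proof}
Take $V=\Lambda_n$. For $n\geq1$, the lift of $V-VL=\Lambda_{n+1}$ given by
Construction~\ref{con:sharp} factors through $(\CP^\infty)^{\wedge n}\wedge B\T$,
so it is the standard lift. For $n=0$ the lift is unique, as $\BU$ is a component
of $K$. The class $g$ of Proposition~\ref{prop:formula} is therefore the one used
to define $(\phi\circ\omega)^{\mathrm{afg}}$.

For $n\geq1$, let $V'$ and $V''$ be the sums of the $L_I$ with $|I|$ even and odd,
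respectively. Then Proposition~\ref{prop:formula} gives exactly \eqref{eq:afg}. For
$n=0$, take $V'=L_1$ and $V''=0$ to get $g\cdot(x+_Ft)^{-1}\cdot U_{L_1}$.
\end{proof}

\begin{rem}
For $n=0$ we may orient $E$ by $\phi\circ\omega$ itself. Then $g=1$, and the
periodic orientation of $E^{t\T}$ has coordinate $x/(x+_Ft)$. Its periodicity class
is $t^{-1}$, which is \eqref{eq:afg} read literally at $n=0$ with the empty product
$\CC$ in place of $\Lambda_0$.
\end{rem}

\subsection{The Jacobi orientation and periodic orientations}

For completeness we include the two deductions made in \cite[\S5]{CL}. Let
$\sigma\colon\MU\cov6\to\tmf$ be the restriction of the string orientation, which is
an $\EE_\infty$-ring map by \cite{ahr}. The Jacobi orientation is the sharp of
$\sigma$. Since $\tmf$ is not even periodic, we spell out what it means to lift it.

\begin{cor}\label{cor:jacobi}
The $\EE_\infty$-ring map $\sigma^\sharp\colon\MSU\to\tmf^{t\T}$ lifts the Jacobi
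orientation: for every homotopy ring map $\phi\colon\tmf\to E$ with $E$ even
periodic, $\phi^{t\T}\circ\sigma^\sharp\simeq(\phi\circ\sigma)^{\mathrm{afg}}$.
\end{cor}

\begin{proof}
This is the case $n=2$ of Theorem~\ref{thm:afg}.
\end{proof}

Let $\beta\in\pi_2\Sph[\BU]$ be the Bott class, given by $L_1-1$ on $\CP^1$. The
last corollary concerns questions of Hahn and Yuan \cite{HY}, who showed that
$\Sph[\BU][\beta^{-1}]$ and $\MUP$ are inequivalent as $\EE_\infty$-rings.

\begin{cor}\label{cor:periodic}
There are $\EE_\infty$-ring maps
\[
\MUP\to\MU^{t\T},\qquad\Sph[\BU][\beta^{-1}]\to\MU^{t\T},\qquad
\MU^{t\T}\to\Z^{t\T}.
\]
\end{cor}

\begin{proof}
The first is $(\mathrm{id}_\MU)^\sharp$, and the third is induced by the truncation
$\MU\to\Z$. For the second, $c\colon\bu\to\glone(\MU^{t\T})$ is adjoint to a ring
map $\Sph[\BU]\to\MU^{t\T}$. By Corollary~\ref{cor:tate}, this map sends $\beta$ to
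the coefficient of $x$ in $t^{-1}(x+_Ft)$. That coefficient is $t^{-1}$ times a
power series in $t$ with constant term $1$. It is thus a unit, and the map factors
through $\Sph[\BU][\beta^{-1}]$.
\end{proof}

\section{Further directions}

Carmeli and Luecke expect their lift of the total Chern class to agree with that of
\cite{BLLMM}. The proof of Theorem~\ref{thm:main} suggests making such a comparison
before group completion. For $n\geq0$, the $n$-th summand of $H(\Z)^{B\T}$ is
\[
\Map\big(\CP^\infty,K(\Z,2n)\big)\simeq\prod_{i=0}^nK(\Z,2i).
\]
By Lawson's theorem \cite{lawson}, this is also the homotopy type of the group of
algebraic cycles of codimension $n$ in $\CP^N$, for $N\geq n$.

\begin{ques}
Do these equivalences assemble to an equivalence of monoids under $\Vect$, with the
join of cycles corresponding to the cup product?
\end{ques}

\end{document}
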